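\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\Usl}{U_q(\mathfrak{sl}_3)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\kup}[1]{\langle #1\rangle}
\newcommand{\bd}{\,|\,}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\Des}{Des}
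\DeclareMathOperator{\wri}{wr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\twocross}[2]{%
  \draw[line width=#2] (-2.5,0)--(2.5,0);
  \foreach \x in {-1.2,1.2}{
    \draw[line width=#1] (\x-0.65,0)--(\x+0.65,0);
    \fill[white] (\x,0) circle (0.25);
    \draw[line width=#2] (\x,-1.3)--(\x,1.3);
    \draw[line width=#1] (\x,-0.65)--(\x,0.65);
    \draw[densely dotted] (\x,0) circle (0.95);}}

\title{A short proof of the invariance of the colored $\sll_3$-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Robert categorified the colored $\sll_3$-invariant of framed links by a complex whose terms are the $\sll_3$-complexes of cables. We reprove his theorem, over $\ZZ$, from a formula which writes the differential as a product of local maps. No movie move has to be checked. We also give a direct proof for the underlying resolution of the simple $\Usl$-modules, and we correct the root of unity in the Euler characteristic.
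\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we give a short proof of Robert's theorem \cite{Rob15}, which lifts the $\sll_3$ Reshetikhin--Turaev invariant of a framed link, with arbitrary simple colors, to a finite complex.

Robert's construction follows the one of Khovanov \cite{Kho05} and Beliakova--Wehrli \cite{BW08} for the colored Jones polynomial. A simple module is resolved by tensor products of the two fundamental modules, and each tensor product is replaced with the $\sll_3$-complex \cite{Kho04} of a cable of the link. The differential merges or cancels two neighboring strands of the cable by carrying a small web once around a component. The result is the following (see theorem~\ref{thm:main}):

\vspace{0.3cm}
\emph{Let $D$ be an oriented link diagram whose components are colored with simple modules $V_{\mm,\nn}$. Up to isomorphism, the complex $\C_\bullet(D,V_{\mm,\nn})$ is an invariant of the colored framed oriented link, and
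\[
\chi(\C_\bullet(D,V_{\mm,\nn}))=e^{2i\pi\theta/3}\kup{(D,V_{\mm,\nn})},
\]
where $\kup{\cdot}$ is the colored $\sll_3$-invariant and $\theta$ is the value at $\mm-\nn$ of the quadratic form given by the linking matrix.}
\vspace{0.3cm}

The exponent printed in \cite{Rob15} is linear in $\mm-\nn$. It has to be replaced with $\theta$, or else the complex has to be shifted; see remark~\ref{rmk:phase}.

The difficulty is that the differential is given by a long movie of knotted webs. The proof in \cite{Rob15} compares such movies by means of Clark's chain maps \cite{Cla09} and a list of movie moves, treats merging and canceling separately, and settles the signs with the cohomology of cubical sets. We know of no other proof. Functoriality has since been established for cobordisms of links colored with exterior powers \cite{ETW18}, and for $\mathfrak{gl}_2$-foams \cite{Que22}, and the movie moves of framed foams have been listed \cite{QW22}. We use no functoriality theorem.

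Our approach is to cut the movie into local pieces. Instead of carrying one web around the link, we create a pair of webs on every edge of the diagram. What remains to be done takes place at each crossing separately, and there it is the generator of an infinite cyclic group. This yields a formula for the differential with no base point, no direction of travel and no order of moves (proposition~\ref{prop:formula}). Since a whole braid may play the role of a crossing, the formula is the same on both sides of a Reidemeister move. We never need to know what any homotopy equivalence looks like. The signs are then fixed by comparing every map with the maps issued from the first term of the complex.

Several ingredients are borrowed. The rigidity of braids behind lemma~\ref{lem:collapse} is the argument of Khovanov \cite{Kho06} and Bar-Natan \cite{BN05}, which Robert adapted to webs. Inserting zigzags, as in proposition~\ref{prop:formula}, is a standard manipulation of traces in bicategories (see \cite{PS13}). The idea of controlling signs by inverting the differential on one side up to a factor $2$ or $3$ is Robert's, and lemma~\ref{lem:nonzero} completes his sketch. The filtration in section~\ref{sec:resolution} is modeled on Priddy's proof that PBW algebras are Koszul \cite{Pri70}.

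\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} lists the facts which we quote; none of them is a result of \cite{Rob15}. Section~\ref{sec:resolution} deals with the resolution of the simple modules. In section~\ref{sec:complex}, we recall the definition of the complex and prove the theorem. The lemma on signs is in appendix~\ref{sec:signs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Representations of $\Usl$ and webs}

Modules are finite dimensional over $\CC(q^{1/6})$ and of type~$1$. They are semisimple, and the simple module $V_{m,n}$ of highest weight $(m,n)$ has dimension $\frac12(m+1)(n+1)(m+n+2)$. We write $V_+=V_{1,0}$ and $V_-=V_{0,1}$.

A \emph{web} is an oriented plane trivalent graph, possibly with boundary points and vertexless loops, in which every vertex is a source or a sink. A web between two words in the signs $\pm$ defines a morphism between the corresponding tensor products of $V_\pm$. This morphism depends only on the isotopy class of the web, and is compatible with stacking and juxtaposition \cite{Kup96}. A closed web $w$ gives a Laurent polynomial $\kup w$, which is multiplicative under disjoint union. The circle has value $[3]=q^2+1+q^{-2}$, and the theta graph has value $[2][3]$, where $[2]=q+q^{-1}$.

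The modules $V_\pm$ have weight bases $(v_{-1},v_0,v_1)$, with $v_1$ of highest weight, and with the following properties \cite{KK99}:
\begin{itemize}
\item the vertex $V_\pm\otimes V_\pm\to V_\mp$ sends $v_a\otimes v_b$ to a non-zero multiple of $v_{a+b}$ if $a\neq b$, and to $0$ if $a=b$;
\item the cap $V_\pm\otimes V_\mp\to V_{0,0}$ is non-zero on $v_a\otimes v_b$ if and only if $a+b=0$.
\end{itemize}

\subsection{The colored invariant}

Diagrams carry the blackboard framing. Two diagrams of the same framed tangle are related by planar isotopies and \emph{framed Reidemeister moves}: the second move, the third move, and the cancellation of two consecutive kinks of opposite signs.

The invariant $\kup\cdot$ of colored framed oriented links \cite{RT90} is additive in each color. A component colored with a tensor product may be replaced with parallel copies colored with the factors, and the color $V_-$ may be traded for $V_+$ by reversing the orientation. An uncolored diagram is understood to be colored with $V_+$. Let $X_\pm$ be a crossing of sign $\pm$, let $I$ be its oriented smoothing, and let $H$ be the web which merges the two incoming strands and splits them again. The invariant is normalized by Kuperberg's relations
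\begin{equation}\label{eq:skein}
\kup{X_\pm}=q^{\pm2/3}\kup I-q^{\mp1/3}\kup H .
\end{equation}
At $q^{1/3}=1$, an uncolored link with $k$ components has value $3^k$.

\subsection{The complex of a knotted web}

We use Khovanov's foams over $\ZZ$ \cite{Kho04}, in their version for tangles \cite{MV07,Lew13}. They are graded as in \cite{MN08}: the zip $z\colon I\to H$ and the unzip $u\colon H\to I$ have degree $-1$, and a dot has degree $-2$. Let $\K$ be the homotopy category of bounded complexes of webs and foams in a disk, with given boundary points. Its morphisms preserve the homological degree, which is rational, and form groups $\HOM$ graded by the $q$-degree. An \emph{equivalence} is an isomorphism of degree $0$ in $\K$.

A diagram $T$ of a knotted web has a complex $C(T)$, obtained by gluing together
\[
C(X_+)=\bigl(q^{-1/3}H\xrightarrow{\ u\ }q^{2/3}I\bigr)
\qquad\text{and}\qquad
C(X_-)=\bigl(q^{-2/3}I\xrightarrow{\ z\ }q^{1/3}H\bigr),
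\]
where the homological degree of each term is the exponent of $q$. This is the normalization of \cite{Rob15}. A closed web $w$ gives a free graded $\ZZ$-module of graded rank $\kup w$. We put $\chi_q(C)=\sum_{r\in\QQ}e^{i\pi r}\rk_qC_r$ and $\omega=e^{2i\pi/3}$. By \eqref{eq:skein}, a link diagram $D$ of writhe $\wri(D)$ satisfies
\begin{equation}\label{eq:euler}
\chi_q(C(D))=\omega^{\wri(D)}\kup D .
\end{equation}

We need four standard facts.
\begin{enumerate}
\item[(F1)] \emph{Locality.} Gluing diagrams in the plane is functorial. In particular, morphisms supported in disjoint disks commute.
\item[(F2)] \emph{Ranks.} If $w$ is a web with $b$ boundary points, then $\END(w)$ is free of graded rank $q^{-b}\kup{\overline ww}$, where $\overline ww$ is the double of $w$ along its boundary. This is the statement on closed webs, after bending the foams.
\item[(F3)] \emph{Moves.} The two sides of a framed Reidemeister move have equivalent complexes \cite[Theorem~2.4]{MV07}. The same holds for the move which slides a strand over or under a vertex \cite[Lemmas~4.4 and~4.5]{MN08}, \cite[Section~3.2]{Cla09}.\footnote{These two papers invert $2$ and $3$, which is not needed for this move. Its proof splits one digon and one square, using the integral relations (DR) and (SqR) of \cite{MV07}, and cancels two components $\pm\id$ of the differential. The shifts found there disappear in the present normalization.}
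\item[(F4)] \emph{Dots} \cite[Section~3]{Kho04}, \cite[Section~2.1]{MV07}. Let $x_a$ denote a dot placed at a point $a$.
\begin{enumerate}
\item[(a)] A tube between the sheets through $a$ and $b$ equals $-(x_a^2+x_ax_b+x_b^2)$, and a sphere with two dots equals $-1$.
\item[(b)] Creating a digon, dotting one of its edges and removing it gives $\pm\id$, with opposite signs for the two edges.
\item[(c)] If $a$ and $b$ are diagonally opposite boundary points of $I$ and $H$, then $uz=\pm(x_a-x_b)$ and $zu=\pm(x_a-x_b)$. These are the relations (RD) and (DR) of \cite{MV07}, turned on their side.
\end{enumerate}
\end{enumerate}

\section{The tensor resolution of a simple module}\label{sec:resolution}

We recall the complex of \cite[Section~3]{Rob15} and compute its cohomology by counting words.

\begin{dfn}\label{dfn:admissible}
Write a row of $m$ signs $+$ followed by $n$ signs $-$. A subset $P$ of $\{1,\dots,m+n-1\}$ divides the row into \emph{blocks} of consecutive signs, the positions $i$ and $i+1$ being in the same block exactly when $i\in P$. We call $P$ \emph{admissible} if all its blocks appear in the following table:
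\[
\begin{array}{c||c|c|c|c|c|c|c}
\text{block}&{+}&{-}&{+}{+}&{-}{-}&{+}{-}&{+}{+}{+}&{-}{-}{-}\\ \hline
\text{residue}&{+}&{-}&{-}&{+}&\emptyset&\emptyset&\emptyset
\end{array}
\]
The residues of the blocks form the \emph{word of $P$}, and $V_P$ is the corresponding tensor product. The set $\Gamma_{m,n}$ of admissible subsets is closed under taking subsets. An \emph{edge} $P\to Q$ is a pair of admissible subsets with $Q=P\sqcup\{i\}$, and its \emph{sign} is $\kappa_{PQ}=(-1)^{\#\{j\in P\,:\,j<i\}}$.
\end{dfn}

For $P\subseteq Q$ in $\Gamma_{m,n}$, we define a web $w_{PQ}$ from the word of $P$ to the word of $Q$. It is the identity on their common blocks. Any other block of $Q$ is a union of two or three blocks of $P$, and we join the corresponding strands: two strands of the same sign are merged by a vertex, two strands of opposite signs are joined by a cap, and three strands end at a common vertex. Thus every component of $w_{PQ}$ is an arc or a tripod. Up to isotopy,
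\begin{equation}\label{eq:webs}
w_{QR}\circ w_{PQ}=w_{PR}\qquad\text{for } P\subseteq Q\subseteq R .
\end{equation}
Indeed, the only case to examine is a block of three formed in two steps, and a vertex followed by a cap is a tripod.

Hence the maps $\kappa_{PQ}w_{PQ}$ along the edges form a differential on $C_{m,n}=\bigoplus_PV_P$, where $V_P$ lies in degree $|P|$.

\begin{thm}[Robert]\label{thm:resolution}
We have $H^0(C_{m,n})\simeq V_{m,n}$ and $H^j(C_{m,n})=0$ for $j\neq0$.
\end{thm}

\begin{proof}
Let $a\in\{-1,0,1\}^{m+n}$. Call $i\in\{1,\dots,m+n-1\}$ a \emph{descent} of $a$ if $i\neq m$ and $a_i>a_{i+1}$, or if $i=m$ and $(a_m,a_{m+1})=(1,-1)$. The set $\Des(a)$ of descents is admissible: there are only three letters, and if $m$ is a descent then $m\pm1$ are not.

Put $e_{P,a}=w_{\emptyset P}(v_{a_1}\otimes\dots\otimes v_{a_{m+n}})$. This is a tensor product over the blocks of $P$. The factor of a block of equal signs is non-zero exactly when its letters are distinct, and it is then proportional to the factor obtained by sorting them decreasingly. The three decreasing pairs give a basis of $V_\mp$. The factor of a block ${+}{-}$ is a scalar, which vanishes unless the letters are $(1,-1)$, $(0,0)$ or $(-1,1)$, and is non-zero in these cases. Therefore the vectors $e_{P,a}$ with $P\subseteq\Des(a)$ form a basis of $C_{m,n}$. Moreover, any other $e_{P,a}$ is zero or a multiple of a basis vector $e_{P,b}$ with $b>a$ in the lexicographic order.

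The differential sends $e_{P,a}$ to $\sum_{P\to Q}\kappa_{PQ}e_{Q,a}$. The lexicographic order thus filters $C_{m,n}$ by subcomplexes. The subquotient indexed by $a$ has the subsets of $\Des(a)$ as a basis, and it is the augmented cochain complex of the simplex on $\Des(a)$. It is acyclic unless $\Des(a)=\emptyset$. So the cohomology lies in degree $0$, and its dimension is the number of words without descent:
\[
\binom{m+2}2\binom{n+2}2-\binom{m+1}2\binom{n+1}2=\dim V_{m,n}.
\]
Finally, $H^0$ contains $v_1\otimes\dots\otimes v_1$, which is a highest weight vector of weight $(m,n)$.
\end{proof}

\section{Invariance of the colored complex}\label{sec:complex}

Let $D$ be an oriented link diagram with $k$ components, the $i$th being colored with $V_{m_i,n_i}$. We regard $\Gamma=\prod_i\Gamma_{m_i,n_i}$ as a family of subsets of one ordered set, by taking disjoint unions. For $P=(P_1,\dots,P_k)\in\Gamma$, the \emph{$P$-cable} $D_P$ is obtained by replacing the $i$th component with parallel strands oriented according to the word of $P_i$. We define $T_P$ in the same way for a tangle $T$ contained in $D$.

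\subsection{Beads and sweeps}

\begin{notation}
Let $P\subseteq Q$. Along the $i$th component, one can pass from the $P$-cable to the $Q$-cable by inserting $w_{P_iQ_i}$, and back by inserting its mirror image. We call either web a \emph{bead}, and we write it as a bar. For instance, $P\bd Q\bd P$ is a piece of $P$-cable interrupted by a short piece of $Q$-cable, and \eqref{eq:webs} reads $P\bd Q\bd R=P\bd R$.
\end{notation}

By (F3), a bead can be slid through a crossing of $D$ by an equivalence, whichever cable the other branch carries.

Let $w$ be a bead. The foam $w\times[0,1]$ has four sides: two copies of $w$, a piece of $P$-cable and a piece of $Q$-cable. Bend it so that the $P$-cable is its bottom and the other three sides are its top, or so that the $Q$-cable is its top and the other three sides are its bottom. This gives the \emph{birth} and the \emph{death}
\[
\iota\colon P\To P\bd Q\bd P,\qquad\qquad \eps\colon Q\bd P\bd Q\To Q .
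\]
The following identities are isotopies of foams.
\begin{itemize}
\item \emph{Zigzag.} The composite $Q\bd P\xrightarrow{\iota}Q\bd P\bd Q\bd P\xrightarrow{\eps}Q\bd P$ is the identity, and so is its mirror image. In particular $\deg\iota+\deg\eps=0$.
\item \emph{Nesting.} For $P\subseteq Q\subseteq R$, the two births $P\to P\bd Q\bd P\to P\bd Q\bd R\bd Q\bd P$ compose to the birth $P\to P\bd R\bd P$. The two deaths $R\bd Q\bd P\bd Q\bd R\to R\bd Q\bd R\to R$ compose to the death $R\bd P\bd R\to R$.
\end{itemize}

\begin{dfn}\label{dfn:sweep}
A \emph{sweep} is a morphism $C(D_P)\to C(D_Q)$ obtained by doing the following on each component in turn. Perform a birth at some base point. Carry one of the two new beads around the component, using at each crossing any equivalence supported near that crossing. When it reaches the other bead, perform a death. A sweep has degree $0$.
\end{dfn}

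\begin{exa}\label{exa:edge}
Let $P\to Q$ be an edge. On all components but one the beads are identity webs, and we may do nothing. On the remaining one, the bead consists of straight strands and of one vertex or one cap. In the first case, $\iota$ is a zip and $\eps$ removes a digon. In the second case, $\iota$ is a saddle and $\eps$ caps off a circle. Hence the maps induced by the movies $\lambda$ and $\eta$ of \cite[Section~4.5]{Rob15} are sweeps.
\end{exa}

\begin{dfn}[{\cite[Section~4.6]{Rob15}}]\label{dfn:complex}
We denote by $\C_\bullet(D,V_{\mm,\nn})$ any complex over $\K$ with terms $\C_j=\bigoplus_{|P|=j}C(D_P)$ whose differential consists of one sweep for each edge of $\Gamma$, multiplied by a sign. Its Euler characteristic is $\chi(\C_\bullet)=\sum_j(-1)^j\chi_q(\C_j)$.
\end{dfn}

\subsection{Collapsing a braid}

A tangle diagram is \emph{braidlike} if it is framed isotopic to a braid, whose strands may be oriented either way. An arc, a crossing, and both sides of every framed Reidemeister move are braidlike.

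Let $T\subset D$ be braidlike, and let $P\subseteq Q$. We form $T_P^Q$ by adding a bead at every end of $T_P$, so that it has the same boundary as $T_Q$. We underline the cable which runs through $T$. Along each strand of $T$, the diagram $T_P^Q$ then reads $Q\bd\underline P\bd Q$.

\begin{dfn}
Choose a reading direction on each strand of $T$. A \emph{collapse} of $T$ is a morphism $C(T_P^Q)\to C(T_Q)$ of the form
\[
Q\bd\underline P\bd Q\xrightarrow{\ \sigma\ }\underline Q\bd P\bd Q\xrightarrow{\ \eps\ }\underline Q,
\]
where $\sigma$ is any equivalence and $\eps$ is a death on each strand.
\end{dfn}

Collapses exist, since one can slide a bead along each strand.

\begin{lem}\label{lem:collapse}
All collapses of $T$, for all reading directions, agree up to sign.
\end{lem}

\begin{proof}
Let $S$ be the diagram which reads $\underline Q\bd P$ along each strand. Isotope $T$ to a braid and slide all the beads to its bottom. This gives an equivalence $C(S)\simeq C(\beta\circ w)$, where $\beta$ is a braid and $w$ is a juxtaposition of beads. Stacking $\beta$ is an equivalence of categories, whose inverse stacks $\beta^{-1}$. Hence $\END(C(S))\simeq\END(w)$. If $w$ consists of $a$ arcs and $t$ tripods, its double consists of $a$ circles and $t$ theta graphs. By (F2), $\END(w)$ is free of graded rank
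\[
(q^{-2}[3])^a\,(q^{-3}[2][3])^t\in1+q^{-1}\ZZ[q^{-1}].
\]
The degree $0$ part of the ring $\END(C(S))$ is therefore $\ZZ\cdot\id\simeq\ZZ$.

By the zigzag identities, the map
\[
\END(\underline Q\bd P)\To\HOM(\underline Q\bd P\bd Q,\ \underline Q),\qquad f\longmapsto\eps\circ(f\bd Q),
\]
is a bijection, with inverse $g\mapsto(g\bd P)\circ\iota$. It sends $\id$ to $\eps$. Consequently, the morphisms $C(T_P^Q)\to C(T_Q)$ of degree $\deg\eps$ form an infinite cyclic group, and $\eps\circ\sigma$ generates it. This group depends neither on $\sigma$ nor on the reading directions.
\end{proof}

We write $\gamma_T$ for any collapse of $T$.

\subsection{A local formula for the differential}

\begin{dfn}
A \emph{cutting} of $D$ is a finite family of disjoint disks, each meeting $D$ in a braidlike tangle, whose union contains all the crossings and meets every component. Outside the disks, $D$ consists of disjoint \emph{connecting arcs}.

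Perform a birth on each connecting arc, and stretch the disks along the arcs so that they take in the new beads. Each tangle $T_P$ has become $T_P^Q$, and we collapse it (see figure~\ref{fig:formula}). This defines
\begin{equation}\label{eq:formula}
\Phi_{PQ}=\Bigl(\bigotimes_{\text{disks}}\gamma_T\Bigr)\circ\Bigl(\bigotimes_{\text{arcs}}\iota\Bigr)\colon C(D_P)\To C(D_Q).
\end{equation}
\end{dfn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\begin{scope}\twocross{2.4pt}{2.4pt}\end{scope}
\draw[->] (2.9,0)--(4.1,0) node[midway,above]{$\iota$};
\begin{scope}[xshift=7cm]
  \twocross{2.4pt}{0.4pt}
  \foreach \x in {-1.2,1.2}{\foreach \y in {0,90,180,270}{
    \filldraw[fill=white] (\x,0) ++(\y:0.65) circle (0.14);}}
\end{scope}
\draw[->] (9.9,0)--(11.1,0) node[midway,above]{$\gamma$};
\begin{scope}[xshift=14cm]\twocross{0.4pt}{0.4pt}\end{scope}
\end{tikzpicture}
\caption{Formula \eqref{eq:formula}. Thick lines carry the $P$-cable, thin lines carry the $Q$-cable, and the white points are beads.}
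\label{fig:formula}
\end{figure}

\begin{prop}\label{prop:formula}
Up to sign, $\Phi_{PQ}$ does not depend on the cutting, and it is equal to every sweep from $C(D_P)$ to $C(D_Q)$.
\end{prop}

\begin{proof}
Consider a cutting, and a sweep whose base points lie on connecting arcs. Whenever a moving bead is about to traverse a connecting arc without base point, insert a zigzag. In other words, a pair of beads is born ahead of it, it dies together with the nearer one, and the farther one travels on in its place. This does not change the morphism.

There is now exactly one birth on each connecting arc. It occurs at a place which no earlier step has touched, so by (F1) all the births may be performed first. The other steps take place in the stretched disks, and we group them by disk. In a given disk, for each strand in turn, the bead at one end slides to the other end and dies with the bead waiting there. A death takes place away from the later slides, so it may be postponed. What happens in the disk is then an equivalence followed by a death on each strand, that is, a collapse. By lemma~\ref{lem:collapse}, the sweep equals $\pm\Phi_{PQ}$.

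To conclude, note that every cutting admits such a sweep, and that the base points of any two sweeps lie outside the disks of a common cutting.
\end{proof}

\begin{cor}\label{cor:composition}
We have $\Phi_{PP}=\pm\id$, and $\Phi_{QR}\circ\Phi_{PQ}=\pm\Phi_{PR}$ for $P\subseteq Q\subseteq R$.
\end{cor}

\begin{proof}
The identity is a sweep, which gives the first claim. For the second, use the same cutting and the same reading directions for both maps. The births of $\Phi_{QR}$ occur outside the disks, so they commute with the collapses of $\Phi_{PQ}$. By nesting, they combine with the births of $\Phi_{PQ}$ into those of $\Phi_{PR}$. In each disk there remain two successive collapses. Postponing the deaths of the first one, we can write their composite as
\[
R\bd Q\bd\underline P\bd Q\bd R\xrightarrow{\ \sim\ }
R\bd\underline Q\bd P\bd Q\bd R\xrightarrow{\ \sim\ }
\underline R\bd Q\bd P\bd Q\bd R\xrightarrow{\ \eps\circ\eps\ }\underline R .
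\]
By nesting, this is a collapse for $P\subseteq R$.
\end{proof}

\begin{cor}\label{cor:reidemeister}
Let $D'$ differ from $D$ by a framed Reidemeister move, and let $\Phi'_{PQ}$ be its maps \eqref{eq:formula}. There are equivalences $\rho_P\colon C(D_P)\to C(D'_P)$ such that $\rho_Q\circ\Phi_{PQ}=\pm\Phi'_{PQ}\circ\rho_P$ for all $P\subseteq Q$.
\end{cor}

\begin{proof}
The move replaces a braidlike tangle $T$ with $T'$. Complete the disk of the move to a cutting of both diagrams. The cables $T_P$ and $T'_P$ are framed isotopic, so we may let $\rho_P$ be induced by an equivalence $C(T_P)\to C(T'_P)$. These equivalences commute with the births, with the deaths, and with the collapses in the other disks. In particular, if $\gamma_{T'}=\eps\circ\sigma$, then $\rho_Q^{-1}\gamma_{T'}\rho_P=\eps\circ(\rho_Q^{-1}\sigma\rho_P)$ is a collapse of $T$. It equals $\pm\gamma_T$ by lemma~\ref{lem:collapse}.
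\end{proof}

\subsection{A non-vanishing result}

To make the signs consistent, we must know that our maps differ from their opposites. We first recall the usual dot-sliding homotopy.

\begin{lem}\label{lem:dots}
If $a$ and $b$ are the two ends of one strand of a crossing, then $x_a=x_b$ as endomorphisms of $C(X_\pm)$ in $\K$.
\end{lem}

\begin{proof}
Put $\delta=x_a-x_b$. By (F4c), $uz=s\delta$ and $zu=s'\delta$ for some signs $s$ and $s'$. In $\END(I)=\ZZ[x_a,x_b]/(x_a^3,x_b^3)$ we have $\delta^2=u(zu)z=ss'\delta^2$, so $s=s'$. Hence $sz$ (for $X_+$) or $su$ (for $X_-$) is a null-homotopy of $\delta$.
\end{proof}

\begin{lem}\label{lem:nonzero}
For every $P\in\Gamma$, we have $2\Phi_{\emptyset P}\neq0$.
\end{lem}

\begin{proof}
Write the sweep along an edge as $\Phi=\eps\sigma\iota$, as in example~\ref{exa:edge}, where $\sigma$ is the equivalence which carries the bead around. Let $\overline\iota$ and $\overline\eps$ be the foams $\iota$ and $\eps$ turned upside down, and put $\Psi=\overline\iota\sigma^{-1}\overline\eps$. By (F4), $\iota\overline\iota$ is a polynomial in dots. By lemma~\ref{lem:dots}, these dots can be moved along their strands until they are next to the stationary bead, where they commute with $\sigma$.

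In the case of a vertex, $\iota\overline\iota=zu=\pm(x_a-x_b)$. Here $a$ and $b$ lie one on each of the two merging strands, which $\sigma$ turns into the two edges of a digon. So $\Phi\Psi=\pm\eps(x_a-x_b)\overline\eps=\pm2\,\id$. In the case of a cap, $\iota\overline\iota$ is a tube with both feet on the same closed strand, and it equals $-3x_a^2$. So $\Phi\Psi=-3\eps x_a^2\overline\eps=3\,\id$.

By corollary~\ref{cor:composition}, $\Phi_{\emptyset P}$ is up to sign a composite of sweeps along edges. Thus $N\cdot\id_{C(D_P)}$ factors through $\Phi_{\emptyset P}$ for some integer $N\neq0$. If $2\Phi_{\emptyset P}$ were zero, the homology of $C(D_P)$ would be torsion. This contradicts \eqref{eq:euler}, since $\kup{D_P}$ specializes to a power of $3$.
\end{proof}

\subsection{The colored $\sll_3$-homology}

If $c$ is a crossing of $D$, let $i(c)$ and $j(c)$ be the components, possibly equal, which meet at $c$. We put
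\[
\theta=\sum_c\sgn(c)\,(m_{i(c)}-n_{i(c)})(m_{j(c)}-n_{j(c)}).
\]

\begin{thm}[Robert]\label{thm:main}
For any choice of sweeps, there are signs for which $\C_\bullet(D,V_{\mm,\nn})$ is a complex. Its isomorphism type is independent of the sweeps and of the signs, and is determined by $(\mm,\nn)$ and the framed oriented isotopy class of $D$. Moreover,
\[
\chi(\C_\bullet(D,V_{\mm,\nn}))=\omega^{\theta}\,\kup{(D,V_{\mm,\nn})}.
\]
\end{thm}

\begin{proof}
By proposition~\ref{prop:formula}, the sweeps are the maps $\pm\Phi_{PQ}$. By corollary~\ref{cor:composition} and lemma~\ref{lem:nonzero}, these maps form a system in the sense of appendix~\ref{sec:signs}. Lemma~\ref{lem:signs}(1) provides the signs. Lemma~\ref{lem:signs}(2), applied with $\rho_P=\id$, shows that the choices do not matter. Applied with the equivalences of corollary~\ref{cor:reidemeister}, it gives the invariance under framed Reidemeister moves.

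Let $s_i$ be the sum of the signs in the word of $P_i$. The table of definition~\ref{dfn:admissible} shows that $s_i\equiv m_i-n_i$ modulo $3$. Hence $\wri(D_P)=\sum_c\sgn(c)s_{i(c)}s_{j(c)}\equiv\theta$ modulo $3$ for every $P$, and \eqref{eq:euler} gives
\[
\chi(\C_\bullet(D,V_{\mm,\nn}))=\omega^\theta\sum_{P\in\Gamma}(-1)^{|P|}\kup{D_P}.
\]
Now $\kup{D_P}$ is the invariant of $D$ colored with $V_{P_1},\dots,V_{P_k}$. By theorem~\ref{thm:resolution}, we have $\sum_{P_i}(-1)^{|P_i|}[V_{P_i}]=[V_{m_i,n_i}]$ in the representation ring. Since the invariant is additive in each color, the sum equals $\kup{(D,V_{\mm,\nn})}$.
\end{proof}

\begin{rmk}\label{rmk:phase}
In \cite{Rob15}, the exponent of $\omega$ is given as $\theta'=\wri(D)\sum_i(m_i-n_i)$. This cannot hold in general. Take the unknot with one positive kink, colored with $V_{0,1}$. Its colored complex has a single term, the complex of a diagram of writhe $1$. So the factor is $\omega$ by \eqref{eq:euler}, whereas $\theta'=-1$. The difference is only one of normalization. Both $\theta$ and $\theta'$ are invariants of colored framed links, and raising the homological degree of every $C(D_P)$ by $\frac23(\theta'-\theta)$ gives an invariant complex which satisfies the formula as printed there.
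\end{rmk}

\appendix

\section{Signs}\label{sec:signs}

Let $\Gamma$ be a family of subsets of a finite ordered set, closed under taking subsets. Edges and their signs $\kappa_{PQ}$ are as in definition~\ref{dfn:admissible}.

\begin{dfn}
A \emph{system} in an additive category consists of objects $C_P$ for $P\in\Gamma$ and morphisms $\Phi_{PQ}\colon C_P\to C_Q$ for $P\subseteq Q$, such that
\[
\Phi_{PP}=\pm\id,\qquad\Phi_{QR}\Phi_{PQ}=\pm\Phi_{PR}\qquad\text{and}\qquad2\Phi_{\emptyset P}\neq0 .
\]
A \emph{complex of the system} has terms $\bigoplus_{|P|=j}C_P$, and its differential consists of a map $\pm\Phi_{PQ}$ for each edge.
\end{dfn}

\begin{lem}\label{lem:signs}
\textup{(1)} Every system has a complex.

\textup{(2)} Let $(C,\Phi)$ and $(C',\Phi')$ be systems, and let $\rho_P\colon C_P\to C'_P$ be isomorphisms such that $\rho_Q\Phi_{PQ}=\pm\Phi'_{PQ}\rho_P$. Then every complex of the first system is isomorphic to every complex of the second.
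\end{lem}

\begin{proof}
Write the map along an edge as $\kappa_{PQ}f_{PQ}$, with $f_{PQ}=\pm\Phi_{PQ}$. These maps form a differential if and only if all the squares of maps $f$ commute.

(1) Choose the sign of $f_{PQ}$ so that $f_{PQ}\Phi_{\emptyset P}=\Phi_{\emptyset Q}$. The two composites around a square from $P$ to $R$ agree up to sign. Both give $\Phi_{\emptyset R}$ when precomposed with $\Phi_{\emptyset P}$, and $\Phi_{\emptyset R}\neq-\Phi_{\emptyset R}$. So they are equal.

(2) Let $f$ and $f'$ describe the two complexes. Since the squares commute, the composite $\phi_P=\pm\Phi_{\emptyset P}$ of the maps $f$ along a path from $\emptyset$ to $P$ does not depend on the path. Define $\phi'_P$ likewise. After changing the signs of the $\rho_P$, we have $\rho_P\phi_P=\phi'_P\rho_\emptyset$ for all $P$. For an edge $P\to Q$, the maps $\rho_Qf_{PQ}$ and $f'_{PQ}\rho_P$ agree up to sign. Both give $\phi'_Q\rho_\emptyset$ when precomposed with $\phi_P$, and $2\phi'_Q\rho_\emptyset\neq0$. So they are equal, and $\rho$ is an isomorphism of complexes.
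\end{proof}

\end{document}
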